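\documentclass[prb,floatfix,fleqn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\setcitestyle{numbers,square}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{How weak can dynamic interaction make the field dependence of microwave absorption by two level systems? Sharp exponents for arbitrary fluctuators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss tangent due to two level systems (TLSs) in planar superconducting resonators often falls with the microwave field as $F^{-\eta}$ with $\eta<1$, instead of the standard $F^{-1}$. Faoro and Ioffe attributed this to fluctuators and predicted a logarithmic law. Burin argued that fluctuators cannot weaken the field dependence at all. Here we determine how far they can weaken it. We consider independent fluctuators obeying detailed balance, with any number of levels and any distribution of rates, placed at random in $d$ dimensions and coupled to TLSs as $1/r^3$. We prove that above the half-saturation field $F_h$ the normalized loss is at most $C(F_h/F)^{2d/(6+d)}$, where $C$ depends only on $d$. The exponent is sharp: an exactly solvable limit of three-level fluctuators gives $F^{-2/3}$ in the bulk and $F^{-1/2}$ in a surface layer. For symmetric two-level fluctuators the sharp law is $F^{-d/3}$, with an extra logarithm at $d=3$. Any slower dependence over a sufficiently wide range of fields must reproduce a static distribution of saturation fields, such as that created by distributed dipole moments.
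\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Resonant absorption by two level systems (TLSs) is a leading source of energy loss in superconducting qubits and resonators \cite{Martinis,Muller}. The dependence of this loss on the microwave field is measured routinely, and its shape is used to draw conclusions about the defects. It is therefore important to know which shapes can result from the interaction of TLSs with their fluctuating neighbors.

We first recall the standard picture \cite{Schickfus}. A TLS with dipole moment $p$ in a field $F$ has the Rabi frequency $\Omega\sim pF/\hbar$. Let $T_1$ and $T_2$ be its relaxation and decoherence times, and let $L$ be the loss tangent divided by its linear response value. For independent TLSs $L=(1+\Omega^2T_1T_2)^{-1/2}$. More generally, at strong fields each TLS with detuning inside some resonant domain $\delta_{\rm res}$ absorbs about one photon per time $T_1$, so that
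\begin{equation}
L\sim\frac{\delta_{\rm res}}{\Lambda},\qquad \Lambda=\Omega^2T_1 .
\label{eq:qual}
\end{equation}
A Lorentzian line has $\delta_{\rm res}\propto F$, which gives $L\propto F^{-1}$. Planar resonators often show instead $L\propto F^{-\eta}$ with $\eta$ well below unity \cite{Macha,Khalil,Sage,Hung}; the range quoted in Ref.~\cite{Burin} is $0.2$--$0.6$.

Faoro and Ioffe \cite{FI} proposed that fluctuators carry TLSs out of resonance before they saturate, and obtained a logarithmic field dependence. This result is used to fit data \cite{Hung,Tai}. The theory for slow fluctuators \cite{Galperin,BM} gives a dependence stronger than $F^{-1}$. Burin \cite{Burin} pointed out that Ref.~\cite{FI} overlooks the growth of $\delta_{\rm res}$ with the field, and estimated that fast fluctuators contribute only as $F^{-2}$ or $F^{-4/3}$. He concluded that dynamic interaction cannot weaken the field dependence, and showed that a dipole moment distribution $P(p)\propto p^{-3+\eta}$ can. Static distributions of TLS parameters were also considered in Ref.~\cite{Gorgichuk}. The estimates of Ref.~\cite{Burin} assume symmetric two-level fluctuators with a logarithmically uniform distribution of rates, and multilevel fluctuators are left there as an open question.

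Both assumptions matter, as the following qualitative argument shows. A fast fluctuator at a distance $r$ gives a motionally narrowed decoherence rate proportional to $r^{-6}$. In $d$ dimensions the probability that this rate exceeds $\Lambda$, which keeps the TLS unsaturated, scales as $\Lambda^{-d/6}\propto F^{-d/3}$. Suppose next that each fluctuator has a third, quiet state, so that the set of active neighbors is renewed many times during $T_1$. Then every TLS samples the whole distribution of decoherence rates, and its line acquires wings $|\delta|^{-1-d/6}$. Its resonant domain grows as $\delta_{\rm res}^{1+d/6}\propto\Lambda$, and Eq.~(\ref{eq:qual}) gives $L\propto F^{-2d/(6+d)}$.

{\it We derive these two laws exactly, and we prove that they are the weakest possible ones: the first among symmetric two-level fluctuators, and the second among all independent fluctuators obeying detailed balance.} The exponents are collected in Table~\ref{tab}. The only scale in our bounds is the field at which the loss has dropped by one half, so they contain no microscopic parameters. They exclude a logarithmic law extending over an arbitrarily wide range of fields. The examples show that the opposite conclusion of Ref.~\cite{Burin} does not extend to general fluctuators.

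\begin{table}[h]
\caption{Smallest exponent $\eta$ in $L\propto F^{-\eta}$ for the $1/r^3$ interaction.}
\label{tab}
\begin{tabular}{lccc}
\hline\hline
Fluctuators & bulk, $d=3$ & surface, $d=2$ & edge, $d=1$\\
\hline
Symmetric two-level, log-uniform rates (estimate of Ref.~\cite{Burin}) & $1$ & $1$ & --\\
Symmetric two-level, any rates (this work, sharp) & $1$ (with $\ln F$) & $2/3$ & $1/3$\\
Any number of levels, any rates (this work, sharp) & $2/3$ & $1/2$ & $2/7$\\
\hline\hline
\end{tabular}
\end{table}

Several ingredients are known. The averaging over fluctuator positions is that of spectral diffusion theory \cite{KA}. The decay $\exp[-(wt)^{d/6}]$ in a motionally narrowed dipolar bath is described, for example, in Ref.~\cite{Davis}. Dipolar coupling to rapidly relaxing spins is known to distort saturation curves in spin resonance \cite{Galli}, a static effect close to our two-level example. Our variational principle is of the kind used for lossy composites \cite{CG} and nonreversible Markov chains \cite{GL}.

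In Sec.~\ref{sec:fl} we define the model, solve the two examples and prove the bounds. In Sec.~\ref{sec:static} we apply the bounds to TLSs with distributed parameters. Section~\ref{sec:concl} summarizes the results and their limitations. The Appendices contain the limit transitions and the auxiliary inequalities.

\section{TLS absorption in a bath of arbitrary fluctuators}
\label{sec:fl}

\subsection{Model and variational form of the loss tangent}
\label{sec:model}

The normalized Bloch vector of a resonant TLS obeys, in the rotating frame,
\begin{equation}
\dot s^x=\Delta s^y-\gamma_2s^x,\qquad
\dot s^y=-\Delta s^x-\gamma_2s^y+\Omega s^z,\qquad
\dot s^z=-\Omega s^y-\gamma_1(s^z-1).
\label{eq:bloch}
\end{equation}
Here $\gamma_{1,2}=1/T_{1,2}$ and $0<\gamma_1\le2\gamma_2$, which ensures $|\mathbf s|\le1$. The detuning is
\begin{equation}
\Delta=\delta+\xi,\qquad \xi=\sum_iu_i\sigma_i(x_i),
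\end{equation}
and its static part $\delta$ is uniformly distributed.

The states $x_i$ of the fluctuators evolve as independent stationary Markov chains. Each chain has finitely many states and obeys detailed balance. We call its transition rates, together with the function $\sigma_i$, the {\it type} of the fluctuator. Types are drawn independently from an arbitrary distribution. Static shifts and amplitudes are included in $\delta$ and $u_i$, so $\sigma_i$ has zero mean and $|\sigma_i|\le1$.

The fluctuators are placed at random in $d$ dimensions, and the interaction decays as $1/r^s$ with both signs equally likely. The couplings then form a Poisson process with the density
\begin{equation}
\frac{n\,du}{|u|^{1+\alpha}},\qquad \alpha=\frac ds .
\label{eq:poisson}
\end{equation}
We allow any $0<\alpha<2$; dipolar and elastic forces give $\alpha=d/3$. The model of Ref.~\cite{Burin}, with any upper cutoff on relaxation times, is a special case. We first keep only $|u_i|>u_0$, so that all operators below are finite matrices, and let $u_0\to0$ at the end (Appendix~\ref{app:lim}).

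A {\it configuration} is the list of couplings and types. Angular brackets denote the average over configurations and over equilibrium states or trajectories $x_t$ of the whole bath. If $V_i$ is a random quantity determined by fluctuator $i$ alone, Eq.~(\ref{eq:poisson}) gives
\begin{equation}
\av{e^{i\sum_iu_iV_i}}=e^{-[V]},\qquad
[V]=n\int\frac{du}{|u|^{1+\alpha}}\av{1-\cos uV}\propto n\av{|V|^\alpha}.
\label{eq:stable}
\end{equation}
The cutoff $u_0$ can only decrease this exponent.

Let $-A$ be the generator of the bath dynamics. By detailed balance, $A$ is symmetric with respect to the equilibrium distribution. The form $\av{fAf}$ is a sum of squares $[f(x)-f(x')]^2$ with non-negative weights. For functions of $\delta$, configuration and state we write
\begin{equation}
(f,g)=\int\frac{d\delta}{\pi}\av{f^*g},\qquad \|f\|^2=(f,f),\qquad \cE(f)=(f,Af).
\end{equation}
Let $\mathbf S(x)$ be the stationary Bloch vector averaged at a given bath state $x$. With $B=\gamma_2+A$ and $q=1-S^z$, Eq.~(\ref{eq:bloch}) gives
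\begin{equation}
BS^x=\Delta S^y,\qquad BS^y+\Delta S^x=\Omega(1-q),\qquad (\gamma_1+A)q=\Omega S^y .
\end{equation}
The function $q$ describes the spectral hole, and $0\le q\le2$. Eliminating $S^x$ we get $S^y=\Omega K(1-q)$ with the positive operator
\begin{equation}
K=(B+\Delta B^{-1}\Delta)^{-1}={\rm Re}\,(B+i\Delta)^{-1},\qquad
Kg(x)={\rm Re}\int_0^\infty\!dt\,\av{g(x_t)e^{-i\delta t-i\varphi(t)}\,|\,x_0=x}.
\label{eq:K}
\end{equation}
The phase $\varphi(t)$ is $\int_0^t\xi\,dt'$ plus an independent Brownian phase of variance $2\gamma_2|t|$. Fourier inversion gives $(1,K1)=1$.

The absorbed power is proportional to $\Omega\av{S^y}$, so the normalized loss is $L=(1,K(1-q))$. The equation $(\gamma_1+A)q=\Omega^2K(1-q)$ is the minimum condition for a positive quadratic functional, whose minimum value is $L$:
\begin{equation}
L(\Omega)=\min_q\left\{\frac{\gamma_1\|q\|^2+\cE(q)}{\Omega^2}+\big(1-q,K(1-q)\big)\right\}.
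\label{eq:min}
\end{equation}
The function $y=K(1-q)$ solves $[K^{-1}+\Omega^2(\gamma_1+A)^{-1}]y=1$. Hence the absorption at each $\delta$ is also the maximum over $y$ of $2\av y-\av{y[K^{-1}+\Omega^2(\gamma_1+A)^{-1}]y}$. Taking $y\propto K1$ there, and $q$ depending only on $\delta$ in Eq.~(\ref{eq:min}), we find
\begin{equation}
\int\frac{d\delta}{\pi}\frac{a^2}{a+\Lambda b}\le L\le\int\frac{d\delta}{\pi}\frac{a}{1+\Lambda a},\qquad
a=\av{K1},\quad b=\gamma_1\!\int_0^\infty\!dt\,e^{-\gamma_1t}\av{K1(x_0)\,K1(x_t)}.
\label{eq:sand}
\end{equation}
Equations (\ref{eq:min}) and (\ref{eq:sand}) also hold for each configuration separately.

By Eq.~(\ref{eq:min}), $L$ is non-increasing and $\Omega^2L$ is non-decreasing, so $L$ is continuous. By Eq.~(\ref{eq:sand}) it goes from $1$ to $0$. We define the half-saturation Rabi frequency by
\begin{equation}
L(\Omega_h)=1/2 .
\end{equation}

\subsection{Fluctuators that weaken the field dependence}
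\label{sec:ex}

Set $\beta=\alpha/2$ and $T_2=2T_1$. Consider identical three-level fluctuators with $\sigma=0,\pm1$. The states $\pm1$ form an active doublet and switch into each other at the rate $\nu/2$. Each decays to the quiet state $0$ at the rate $\kappa$. The reverse rates are fixed by detailed balance and by the equilibrium population $\epsilon$ of the doublet. The scale of the TLS decoherence rate is $w\propto(n\epsilon)^{1/\beta}/\nu$.

We keep $w$ and $\Lambda$ fixed and take the limit
\begin{equation}
1/T_1\ll\kappa\ll w\ll\nu,\qquad \epsilon\ll1,
\label{eq:hier}
\end{equation}
sending $\nu\to\infty$ first. In Appendix~\ref{app:lim} we show that $a\to\pi I(\delta)$, with $I$ given below, and that $b\to a^2$. The two sides of Eq.~(\ref{eq:sand}) then coincide, and
\begin{equation}
L=\int\frac{I(\delta)\,d\delta}{1+\pi\Lambda I(\delta)},\qquad
I(\delta)=\frac1\pi\int_0^\infty\!dt\,e^{-(wt)^\beta}\cos\delta t .
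\label{eq:three}
\end{equation}
This is the familiar saturation formula for a homogeneous line \cite{BPP}, but the line is a stable distribution. Its wings are $\pi I\simeq\Gamma(1+\beta)\sin(\pi\beta/2)\,w^\beta/|\delta|^{1+\beta}$. For $\Lambda\gg w$ we may therefore put $\pi\Lambda I=|\delta_{\rm res}/\delta|^{1+\beta}$ in the integral, which yields
\begin{equation}
L\simeq\frac{2\,[\Gamma(1+\beta)\sin(\pi\beta/2)]^{1/(1+\beta)}}{(1+\beta)\sin[\pi/(1+\beta)]}
\left(\frac{w}{\Omega^2T_1}\right)^{\beta/(1+\beta)}\propto F^{-\eta_*},\qquad
\eta_*=\frac{2\alpha}{2+\alpha}.
\label{eq:eta}
\end{equation}
For the $1/r^3$ interaction $\eta_*=2d/(6+d)$. {\it Thus identical TLSs in a uniform field can show $F^{-2/3}$ in the bulk and $F^{-1/2}$ in a surface layer, solely because of their dynamic interaction with fluctuators.}

The second example consists of symmetric two-level fluctuators, $\sigma=\pm1$, all with the correlation function $e^{-\nu|t|}$. Let $\nu\to\infty$ at fixed $u_i^2/\nu$. Each TLS then acquires its own decoherence rate $Y=\sum_iu_i^2/\nu$ (Appendix~\ref{app:lim}). By Eq.~(\ref{eq:poisson}), $\av{e^{-tY}}=e^{-(wt)^\beta}$ for some $w$, so the distribution of $Y$ has the tail $\beta w^\beta Y^{-1-\beta}/\Gamma(1-\beta)$. For $\gamma_2/w\to0$ we get
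\begin{equation}
L=\Big\langle\Big(1+\frac\Lambda Y\Big)^{-1/2}\Big\rangle\simeq
\begin{cases}
\dfrac{\Gamma(1+\beta)\Gamma(1/2-\beta)}{\sqrt\pi\,\Gamma(1-\beta)}\Big(\dfrac w\Lambda\Big)^{\beta}\propto F^{-\alpha}, & \alpha<1,\\[3mm]
\sqrt{\dfrac{w}{4\pi\Lambda}}\,\ln\dfrac\Lambda w, & \alpha=1,
\end{cases}
\label{eq:two}
\end{equation}
where the asymptotic forms hold for $\Lambda\gg w$.

In both examples the limiting curve is continuous and strictly decreasing, so $\Omega_h^2T_1$ tends to a finite multiple of $w$. Models with finite parameters therefore follow Eqs.~(\ref{eq:three}) and (\ref{eq:two}) over as wide a range of $\Omega/\Omega_h$ as desired.

\subsection{The weakest field dependence allowed for any fluctuators}
\label{sec:bound}

From now on $C$ and $c$ denote positive constants that depend only on $\alpha$. Our main result is the following. {\it For every distribution of fluctuator types, every density $n$ and all $T_2\le2T_1$,}
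\begin{equation}
L(\Omega)\le C\left(\frac{\Omega_h}{\Omega}\right)^{\eta_*},\qquad \Omega\ge\Omega_h .
\label{eq:main}
\end{equation}
{\it By Eq.~(\ref{eq:eta}), no larger exponent has this property.}

We prove it by converting the exact hole at $\Omega_h$ into a trial function for Eq.~(\ref{eq:min}) at a larger field. The conversion uses the scale invariance of Eq.~(\ref{eq:poisson}).

{\it Auxiliary inequalities.} Let $Z_t=\int_0^t\sigma\,dt'$ for one fluctuator, and let $Z_t'$ be an independent copy started from the same state. The two-pulse echo amplitude is
\begin{equation}
\big\langle|\av{e^{-i\varphi(t)}|x_0}|^2\big\rangle=e^{-\Phi(t)},\qquad \Phi(t)=2\gamma_2t+[Z_t-Z_t'].
\end{equation}
We choose the unit of time so that $\Phi(1)=1$ for the bath without cutoff. Appendix~\ref{app:echo} shows that
\begin{equation}
\Omega_h\le C,\qquad \int_0^\infty e^{-\Phi(t)}dt\le C .
\label{eq:scales}
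\end{equation}
It also constructs a slow part of the frequency shift, $\zeta(x)=\sum_iu_i\zeta_i(x_i)$, where the function $\zeta_i$ depends only on the type. The remaining phase $\psi(t)=\varphi(t)-t\zeta(x_0)$ satisfies
\begin{equation}
D(t,h)\equiv\av{|e^{i\psi(t+h)}-e^{i\psi(t)}|^2}\le Ch^{\alpha/2},\qquad 0\le t\le t+h\le1 .
\label{eq:incr}
\end{equation}

For $0<\tau\le1$ let $\chi(t)$ be the symmetric triangular window of unit height on $[0,\tau]$, and define
\begin{equation}
\cW[g](\delta)=\tau^{-1/2}\int dt\,\chi(t)\,g(\delta,x_t)\,e^{i\delta t+i\varphi(t)} .
\end{equation}
On every trajectory $|\cW[1]|\le1$ and $\int|\cW[1]|^2d\delta/\pi=2/3$. Appendix~\ref{app:win} proves that for real bounded $g$ and $q$, with $\|q\|<\infty$, and for $R\ge1$,
\begin{subequations}
\label{eq:W}
\begin{align}
&\|\cW[g]-g(\delta,x_0)\cW[1]\|^2\le\tau^2\cE(g), \label{eq:Wa}\\
&\Big\langle\int_{|\delta+\zeta(x_0)|>R}\frac{d\delta}\pi\,|\cW[1]|^2\Big\rangle\le C\left[(R\tau)^{-2}+\bar D(R)\right], \label{eq:Wb}\\
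&|(q,K1)|\le C\tau^{-1/2}\|\cW[q]\|, \label{eq:Wc}\\
&\big(1-q,K(1-q)\big)\le6\,\|\cW[1-q]\|^2 . \label{eq:Wd}
\end{align}
\end{subequations}
The last inequality requires that the Fourier transform of $q$ in $\delta$ vanish outside $[-\tau,\tau]$. The quantity $\bar D(R)$ is the mean of $D(t,h)$ over $0<t<\tau$ and $0<h<1/R$, with $D$ replaced by zero when $t+h>\tau$. By Eq.~(\ref{eq:incr}), $\bar D(R)\le CR^{-\alpha/2}$. Equations (\ref{eq:Wa}), (\ref{eq:Wb}) and (\ref{eq:Wd}) also hold at a fixed configuration.

{\it Step 1: at half saturation the hole covers the resonance with a finite probability.} Let $q$ be the exact solution at $\Omega_h$. Take $u_0$ so small that $L\le2/3$ and the integral in Eq.~(\ref{eq:scales}) remains bounded by $C$. Then
\begin{equation}
(q,K1)=1-L\ge1/3,\qquad \gamma_1\|q\|^2+\cE(q)\le\Omega_h^2 .
\label{eq:cost}
\end{equation}
Equations (\ref{eq:Wc}), (\ref{eq:Wa}) and (\ref{eq:scales}) give $\|q(\delta,x_0)\cW[1]\|\ge c\sqrt\tau-C\tau$. Fix $\tau$ so that the right side is a positive constant. By Eq.~(\ref{eq:Wb}) and $q\le2$, there is a constant $R_0$ such that detunings with $|\delta+\zeta|>R_0$ supply less than half of the squared norm on the left. Hence the function
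\begin{equation}
V(x)=\int_{-R_0}^{R_0}dv\;q\big(v-\zeta(x),x\big)^2
\end{equation}
satisfies $0\le V\le8R_0$ and $\av V\ge3c_0$, where $c_0>0$ depends only on $\alpha$.

Now set $q=0$ in every configuration whose own value of $\gamma_1\|q\|^2+\cE(q)$ exceeds $8R_0\Omega_h^2/c_0$. By Eq.~(\ref{eq:cost}) these configurations have probability at most $c_0/(8R_0)$. After this change $\av V\ge2c_0$, and $\gamma_1\|q\|^2+\cE(q)\le C\Omega_h^2$ in every configuration.

{\it Step 2: dilution makes this probability close to one.} Fix an integer $k\ge1$ and assign each fluctuator at random to one of $k$ groups. The groups are independent Poisson baths of density $n/k$. Let $\omega_j$ denote the configuration and state of group $j$. Then $q$ and $V$ are symmetric functions of $\omega_1,\dots,\omega_k$, and $\zeta=\sum_j\zeta(\omega_j)$.

Let $V_1(\omega_1)$ be the average of $V$ over groups $2,\dots,k$. The $k$ functions $V_1(\omega_j)-\av V$ are projections of $V-\av V$ onto mutually orthogonal subspaces \cite{Hoeffding}. Therefore ${\rm Var}\,V_1\le{\rm Var}\,V/k$, and Chebyshev's inequality gives
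\begin{equation}
{\rm Prob}(V_1<c_0)\le C/k .
\label{eq:cheb}
\end{equation}
The form $\cE(q)$ is a sum over the transitions of the separate groups. By symmetry, the part due to the first group is
\begin{equation}
\cE_1(q)=\cE(q)/k\le C/k .
\label{eq:E1}
\end{equation}

Multiply all couplings of the first group by $m=k^{1/\alpha}$. By Eq.~(\ref{eq:poisson}) the rescaled group has the statistics of the original bath, with the cutoff $mu_0$. Its slow frequency shift is $m\zeta(\omega_1)$. We use this group as the bath at the field $\Omega$.

{\it Step 3: the trial hole.} Fix the configuration $\cC$ of the first group. Choose $R\ge m$, which may depend on $\cC$ but not on the state, and set $\tau=R^{-1/2}$. Define $Q\ge0$ by
\begin{equation}
Q(\delta,\omega_1)^2=\Big\langle\int_{|v|\le R_0+2R/m}\!dv\;
q\Big(\frac\delta m+v-\sum_{j\ge2}\zeta(\omega_j);\,\omega_1,\dots,\omega_k\Big)^2\Big\rangle_{2,\dots,k}.
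\label{eq:Q}
\end{equation}
If $|\delta+m\zeta(\omega_1)|\le2R$, the integration interval contains the one defining $V$, so $Q^2\ge V_1$.

Integration of Eq.~(\ref{eq:Q}) over $\delta$ produces the factor $2m(R_0+2R/m)\le CR$. Also, $Q$ is an $L^2$ norm of $q$, and the shift of its argument does not depend on the state of the first group. The triangle inequality thus bounds the change of $Q$ in a transition by the same norm of the change of $q$. Marking averages at fixed $\cC$ by a subscript, we get
\begin{equation}
\|Q\|_\cC^2\le CR\,\|q\|_\cC^2,\qquad \cE_\cC(Q)\le CR\,\cE_{1,\cC}(q).
\label{eq:Qcost}
\end{equation}

The trial function $\tilde q$ is the convolution in $\delta$ of $\min(1,Q/\sqrt{c_0})$ with the Fej\'er kernel $(1-\cos\tau\delta)/(\pi\tau\delta^2)$. This kernel is a probability density, its Fourier transform vanishes outside $[-\tau,\tau]$, and its weight outside $[-R,R]$ is at most $4/(\pi R\tau)$. Truncation and convolution increase neither the norm nor $\cE$, so $\tilde q$ obeys Eq.~(\ref{eq:Qcost}) too. The first term of Eq.~(\ref{eq:min}) is therefore at most $CR\Omega_h^2/\Omega^2$.

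For the second term we note that $0\le1-\tilde q\le1$, and that
\begin{equation}
1-\tilde q\le\frac4{\pi R\tau}\quad\text{if}\quad V_1\ge c_0\ \text{ and }\ |\delta+m\zeta(\omega_1)|\le R .
\end{equation}
We apply Eqs.~(\ref{eq:Wd}), (\ref{eq:Wa}) and (\ref{eq:Wb}), in this order, to the rescaled group. Since $\tau^2R=1$, the loss in its configuration satisfies
\begin{equation}
L_\cC(\Omega)\le C\left[\frac{R\,\Omega_h^2}{\Omega^2}+\frac1R+\bar D_\cC(R)+X_\cC\right],\qquad
X_\cC=\cE_{1,\cC}(q)+{\rm Prob}(V_1<c_0\,|\,\cC).
\label{eq:master}
\end{equation}
By Eqs.~(\ref{eq:cheb}) and (\ref{eq:E1}), $\av{X_\cC}\le C/k$.

{\it Step 4: optimization.} Take $R=m^2$ for all $\cC$. Both $1/R$ and $\av{\bar D_\cC(R)}$ are at most $Cm^{-\alpha}=C/k$. Averaging Eq.~(\ref{eq:master}) and letting $u_0\to0$, we obtain
\begin{equation}
L(\Omega)\le C\left[k^{2/\alpha}\frac{\Omega_h^2}{\Omega^2}+\frac1k\right].
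\end{equation}
The choice $k=\lceil(\Omega/\Omega_h)^{\eta_*}\rceil$ proves Eq.~(\ref{eq:main}).

\subsection{The weakest field dependence for two-level fluctuators}
\label{sec:tel}

For the fluctuators of Ref.~\cite{Burin} the bound can be strengthened. {\it For symmetric two-level fluctuators with an arbitrary distribution of rates and $\Omega\ge\Omega_h$,}
\begin{equation}
L(\Omega)\le C\times
\begin{cases}
(\Omega_h/\Omega)^\alpha, & \alpha<1,\\
(\Omega_h/\Omega)\ln(e\Omega/\Omega_h), & \alpha=1,\\
\Omega_h/\Omega, & \alpha>1 .
\end{cases}
\label{eq:tel}
\end{equation}
The first two lines are sharp by Eq.~(\ref{eq:two}). The third is the law for independent TLSs.

We keep the unit of time with $\Phi(1)=1$. Call a fluctuator slow if $\nu<1$ and fast otherwise. For a slow one, consider the event that one trajectory does not switch during $[0,1]$ while the other switches exactly once, before $t=1/2$. This event has probability at least $\nu/(4e)$ and gives $|Z_1-Z_1'|\ge1$. Hence $\av{|Z_1-Z_1'|^\alpha}\ge c\nu$. For a fast one, $\av{|Z_{1/\nu}-Z_{1/\nu}'|^\alpha}=c\nu^{-\alpha}$ by scaling, and Eq.~(\ref{eq:growth}) gives $\av{|Z_1-Z_1'|^\alpha}\ge c\nu^{-\alpha/2}$. The condition $\Phi(1)=1$ therefore implies
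\begin{equation}
n\,\av{\min(\nu,\nu^{-\alpha/2})}\le C .
\label{eq:rates}
\end{equation}

Here we choose $\zeta_i=\sigma_i$ for slow fluctuators and $\zeta_i=0$ for fast ones. At a fixed configuration their contributions to $\psi(t+h)-\psi(t)$ are independent and symmetrically distributed. A fast one has variance at most $2u_i^2h/\nu_i$. A slow one contributes at most $2|u_i|h$, and only if it switches during $[0,1]$. Using $1-\prod_ia_i\le\sum_i(1-a_i)$ for $-1\le a_i\le1$, and $2\gamma_2\le1$, we find
\begin{equation}
D_\cC(t,h)\le(1+2Y)h+2\sum_{\rm slow}\nu_i\min(1,u_i^2h^2),\qquad Y=\sum_{\rm fast}\frac{u_i^2}{\nu_i}.
\label{eq:Dtel}
\end{equation}
By Eqs.~(\ref{eq:poisson}) and (\ref{eq:rates}), the sum over slow fluctuators has an average of at most $Ch^\alpha$. The same equations give $1-\av{e^{-tY}}\le Ct^{\alpha/2}$, so ${\rm Prob}(Y>y)\le Cy^{-\alpha/2}$. Since $D_\cC\le4$, this $\zeta$ satisfies Eq.~(\ref{eq:incr}), and Steps 1--3 apply to it.

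Take $k=\lceil(\Omega/\Omega_h)^\alpha\rceil$, so that $m$ is comparable to $\Omega/\Omega_h$. Adjust the hole to the configuration by choosing $R=m\sqrt{1+Y}$. Because $h\le1/R\le1/m$, the slow fluctuators contribute at most $Cm^{-\alpha}$ to $\av{\bar D_\cC}$. Equations (\ref{eq:master}) and (\ref{eq:Dtel}), together with $L_\cC\le1$, give
\begin{equation}
L(\Omega)\le C\Big\langle\min\Big(1,\frac{\sqrt{1+Y}}m\Big)\Big\rangle+\frac C{m^\alpha}
\le\frac Cm\left(1+\int_1^m\frac{dy}{y^\alpha}\right)+\frac C{m^\alpha}.
\end{equation}
This is Eq.~(\ref{eq:tel}).

\section{Microwave absorption for distributed saturation fields}
\label{sec:static}

Real TLSs differ in their dipole moments, tunneling amplitudes, local fields and surroundings. Divide them into classes, each described by Sec.~\ref{sec:model} with the same $\alpha$ and otherwise arbitrary parameters. Each class has its own half-saturation value $F_h$ of the applied field. Let $G(F)$ be the fraction of the linear loss due to classes with $F_h\ge F$, and let $\cT(F)$ be the total loss tangent divided by its linear value.

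A class has $L\ge1/2$ for $F\le F_h$, and $L\le C\min[1,(F_h/F)^{\eta_*}]$ by Eq.~(\ref{eq:main}). Summing over classes gives
\begin{equation}
\frac12G(F)\le\cT(F)\le\frac{C\eta_*}{F^{\eta_*}}\int_0^FG(F')\,F'^{\,\eta_*-1}dF' .
\label{eq:TG}
\end{equation}
We say that a function $f$ decreases slowly up to $F_2$ if $f(F')\le C_0(F/F')^\eta f(F)$ for all $F'\le F\le F_2$, with some $0\le\eta<\eta_*$. This includes weak power laws and logarithms.

{\it If either $\cT$ or $G$ decreases slowly up to $F_2$, then}
\begin{equation}
\tfrac12G(F)\le\cT(F)\le C_1G(F),\qquad F\le F_2/\lambda,
\label{eq:equiv}
\end{equation}
{\it where $C_1$ and $\lambda$ depend only on $\alpha$, $\eta$ and $C_0$.}

If $G$ decreases slowly, this follows by substitution into Eq.~(\ref{eq:TG}). If $\cT$ does, apply the upper bound at the field $\lambda F$. In the integral use $G(F')\le2\cT(F')$ for $F'<F$, and $G(F')\le G(F)$ for $F'>F$. This gives
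\begin{equation}
\frac{\cT(F)}{C_0\lambda^\eta}\le\cT(\lambda F)\le\frac{2CC_0\eta_*}{\eta_*-\eta}\,\frac{\cT(F)}{\lambda^{\eta_*}}+CG(F).
\end{equation}
For large enough $\lambda$ the first term on the right is less than half of the left side, and Eq.~(\ref{eq:equiv}) follows.

Suppose that the classes differ only in the dipole moment entering the Rabi frequency, so that $F_h=\hbar\Omega_h/p$. Then
\begin{equation}
G(F)\propto\int_0^{\hbar\Omega_h/F}p^2P(p)\,dp .
\end{equation}
For $0<\eta<\eta_*$, up to bounded factors, the loss follows $F^{-\eta}$ if and only if $\int_0^pp'^2P(p')dp'$ follows $p^\eta$. This is the integrated form of the distribution proposed by Burin \cite{Burin}, who showed that it is sufficient in the absence of fluctuators. In this range of $\eta$ it is both necessary and sufficient, with any fluctuators of our model. The loss determines only $G$, however. A spread of local fields or of relaxation times that produces the same $G$ explains the data equally well.

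\section{Conclusions}
\label{sec:concl}

We have found the sharp limit on the weakening of nonlinear TLS absorption by independent, randomly placed fluctuators obeying detailed balance. For the $1/r^3$ interaction the smallest exponent is $2d/(6+d)$, and three levels suffice to reach it. For symmetric two-level fluctuators it is $d/3$. The conclusion of Ref.~\cite{Burin} is thereby proved, up to a logarithm, for symmetric two-level fluctuators in the bulk with any rates. It does not extend to arbitrary rates in a surface layer, or to multilevel fluctuators in any dimension. In a surface layer, $\eta=1/2$ can be of purely dynamic origin, whereas a scaling law with $\eta<1/2$ requires a static distribution of saturation fields.

The three-level mechanism can be tested. The rate $w$ in Eq.~(\ref{eq:three}) also governs the ensemble-averaged free induction decay $\exp[-(wt)^{d/6}]$, measured relative to the mean frequency of each TLS. Together with $T_1$ it fixes the whole saturation curve. The mechanism disappears when the active doublet freezes out.

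The results have three limitations. First, we have not evaluated the constant $C$ in Eq.~(\ref{eq:main}). The bound restricts scaling laws over wide ranges of field, and it does not by itself exclude a smaller apparent exponent fitted over a limited range. Second, both examples need fluctuators faster than $1/T_1$. Reference~\cite{Burin} gives reasons to doubt that these exist at the lowest temperatures, and we do not claim that they are present in any particular oxide. Third, we have not treated coherently oscillating defects, interactions between fluctuators, or clustering of fluctuators around TLSs.

\appendix

\section{Removal of the cutoff and the limit of fast fluctuators}
\label{app:lim}

{\it Cutoff.} For $\alpha<2$ the sum $\sum_iu_i^2$ is finite with probability one, so at a fixed configuration $\xi$ converges in mean square as $u_0\to0$. The stationary solutions of Eq.~(\ref{eq:bloch}) for two histories $\xi$ and $\xi'$ differ by at most $\int_0^\infty e^{-\min(\gamma_1,\gamma_2)t}|\xi(-t)-\xi'(-t)|dt$. Hence the absorption converges at each $\delta$. So do $a$ and $b$, by Eq.~(\ref{eq:K}).

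The absorption and both integrands of Eq.~(\ref{eq:sand}) lie between $0$ and $a$, and $\int a\,d\delta=\pi$ both before and after the limit. The generalized dominated convergence theorem then allows the limit to be taken under the integral over $\delta$. The same argument applies to the limits below.

{\it Three-level fluctuators.} By detailed balance, $K1(x_0)$ can be expressed through the past trajectory, while $K1(x_t)$ is expressed through the future one. Let $\varphi_1$ and $\varphi_2$ be the phases accumulated on $[-t_1,0]$ and $[t,t+t_2]$. The Markov property gives
\begin{equation}
\av{K1(x_0)K1(x_t)}=\int_0^\infty\!\!\int_0^\infty dt_1dt_2\,\av{\cos(\delta t_1+\varphi_1)\cos(\delta t_2+\varphi_2)}.
\label{eq:KK}
\end{equation}
Let $\ell_1$ and $\ell_2$ be the times that one fluctuator spends in the doublet during these intervals. At a given history of activity, the two integrals of $\sqrt{\nu/2}\,\sigma$ tend, as $\nu\to\infty$, to independent Gaussian variables with variances $\ell_1$ and $\ell_2$. Their second moments are bounded, so the moments of order $\alpha$ converge.

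We scale $n\propto w^\beta\nu^\beta/\epsilon$. The numerical factor is fixed so that the exponent in Eq.~(\ref{eq:stable}) for $\varphi_1\pm\varphi_2$ tends to $w^\beta\av{(\ell_1+\ell_2)^\beta}/\epsilon$. The factor $e^{-\gamma_2(t_1+t_2)}$ dominates the time integrals, so at $\nu\to\infty$
\begin{align}
a&=\int_0^\infty dt_1\cos(\delta t_1)\,e^{-\gamma_2t_1-w^\beta\av{\ell_1^\beta}/\epsilon},\nonumber\\
\av{K1(x_0)K1(x_t)}&=\int_0^\infty\!\!\int_0^\infty dt_1dt_2\cos(\delta t_1)\cos(\delta t_2)\,e^{-\gamma_2(t_1+t_2)-w^\beta\av{(\ell_1+\ell_2)^\beta}/\epsilon}.
\label{eq:ab}
\end{align}

We have $\ell_1\le t_1$, $\av{\ell_1}=\epsilon t_1$ and ${\rm Prob}(\ell_1>0)\le\epsilon(1+\kappa t_1)$. Since $\ell_1^\beta\ge t_1^{\beta-1}\ell_1$, and similarly for $\ell_1+\ell_2$,
\begin{equation}
t_1^\beta\le\av{\ell_1^\beta}/\epsilon\le t_1^\beta(1+\kappa t_1),\qquad
\av{(\ell_1+\ell_2)^\beta}/\epsilon\ge(t_1+t_2)^\beta .
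\label{eq:ell}
\end{equation}
The difference $\ell_1^\beta+\ell_2^\beta-(\ell_1+\ell_2)^\beta$ lies between $0$ and $t_1^\beta$, and it vanishes unless both times are positive. For $\epsilon\le1/2$ and any state at time zero, ${\rm Prob}(\ell_2>0)\le\epsilon+e^{-\kappa t}+2\epsilon\kappa t_2$. Hence
\begin{equation}
0\le\av{\ell_1^\beta+\ell_2^\beta-(\ell_1+\ell_2)^\beta}/\epsilon\le t_1^\beta(1+\kappa t_1)\big(\epsilon+e^{-\kappa t}+2\epsilon\kappa t_2\big).
\end{equation}
In the integral defining $b$ we change the variable to $\gamma_1t$. At fixed $\gamma_1t>0$ the right side vanishes in the limit (\ref{eq:hier}). The lower bounds in Eq.~(\ref{eq:ell}) provide domination in Eq.~(\ref{eq:ab}). Therefore $a\to\pi I$ and $b\to(\pi I)^2$, which proves Eq.~(\ref{eq:three}).

{\it Two-level fluctuators.} Fix the configuration of the values $u_i/\sqrt\nu$. As $\nu\to\infty$, the phases in Eq.~(\ref{eq:KK}) become independent Gaussian variables with variances $2(\gamma_2+Y)t_{1,2}$. Distant fluctuators are controlled uniformly in $\nu$ by the tail of the convergent sum $Y$. Thus $a$ tends to a Lorentzian of width $\gamma_2+Y$, and $b\to a^2$. Equation (\ref{eq:sand}) gives $L_\cC\to[1+\Lambda/(\gamma_2+Y)]^{-1/2}$, and averaging yields Eq.~(\ref{eq:two}).

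\section{Growth of the echo exponent and its consequences}
\label{app:echo}

{\it Growth.} We show that for a fluctuator of any type
\begin{equation}
\av{|Z_t-Z_t'|^\alpha}\le10\,(t/T)^{\alpha/2}\av{|Z_T-Z_T'|^\alpha},\qquad 0<t\le T .
\label{eq:growth}
\end{equation}
In this derivation $A$ is the generator of the single fluctuator, and the norm and $\cE$ contain only its equilibrium average. Put $U_t^u=e^{-t(A+iu\sigma)}$ and
\begin{equation}
h_u(t)=1-\|U_t^u1\|^2=\av{1-\cos u(Z_t-Z_t')}.
\end{equation}
For any $f$ we have $d\|U_t^uf\|^2/dt=-2\cE(U_t^uf)$. Hence $h_u$ is non-decreasing. With $f_\theta=U_\theta^u1$ we also have $|f_\theta|\le1$ and $h_u(T)=2\int_0^T\cE(f_\theta)d\theta$.

Let $t\le T/2$ and $\lambda=\sqrt{T/(2t)}\ge1$, so that $\lambda t\le T/2$. For $0\le\theta\le T/2$ compare $g(t')=U_{t'}^{\lambda u}f_\theta$ with $f_{\theta+\lambda t'}$. Their difference $r$ obeys
\begin{equation}
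\dot r=-(A+i\lambda u\sigma)r+(\lambda-1)Af_{\theta+\lambda t'},\qquad r(0)=0 .
\end{equation}
Take the real part of the scalar product with $r$ and integrate over $0<t'<t$. The Cauchy--Schwarz inequality gives $\int\cE(r)\le(\lambda-1)^2\int\cE(f_{\theta+\lambda t'})$. By the triangle inequality,
\begin{equation}
\|f_\theta\|^2-\|U_t^{\lambda u}f_\theta\|^2=2\int_0^t\cE(g)\,dt'\le2\lambda^2\int_0^t\cE(f_{\theta+\lambda t'})\,dt' .
\end{equation}
The mean of the right side over $\theta$ is at most $2\lambda^2t\,h_u(T)/T=h_u(T)$.

The left side is the average conditional variance of $f_\theta(x_t)e^{-i\lambda uZ_t}$ at given $x_0$. Replacing $f_\theta(x_t)$ by $f_\theta(x_0)$ makes a mean square error of at most $2t\cE(f_\theta)$, whose mean over $\theta$ is also at most $h_u(T)$. Consequently, for some $\theta$,
\begin{equation}
\av{|f_\theta|^2(1-|U_t^{\lambda u}1|^2)}\le4h_u(T).
\end{equation}
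Adding $\av{1-|f_\theta|^2}\le h_u(T)$ gives $h_{\lambda u}(t)\le5h_u(T)$. Integration with the weight $|u|^{-1-\alpha}$ yields Eq.~(\ref{eq:growth}), because $5\lambda^{-\alpha}\le10(t/T)^{\alpha/2}$. For $T/2<t\le T$ the monotonicity of $h_u$ suffices.

The term $2\gamma_2t$ obeys the same inequality. With $\Phi(1)=1$ we conclude that $\Phi(t)\le10t^{\alpha/2}$ for $t\le1$ and $\Phi(t)\ge t^{\alpha/2}/10$ for $t\ge1$. This bounds the integral in Eq.~(\ref{eq:scales}). The integral with a cutoff converges to it, being dominated by $\int e^{-2\gamma_2t}dt$.

{\it Bound on $\Omega_h$.} Return to the whole bath and write $(\Omega+B+i\Delta)^{-1}1=y_1-iy_2$ with real $y_{1,2}$. Take $q=\Omega y_1$ in Eq.~(\ref{eq:min}), so that $1-q=By_1+\Delta y_2$. At each $\delta$,
\begin{equation}
\av{(1-q)K(1-q)}=\max_f\av{2f(By_1+\Delta y_2)-fBf-f\Delta B^{-1}\Delta f}\le\av{y_1By_1}+\av{y_2By_2}.
\end{equation}
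Since $\gamma_1+A\le2B$, we get $L\le3[(y_1,By_1)+(y_2,By_2)]$. The equation defining $y_{1,2}$ shows that the bracket equals $(1,y_1)-\Omega\|y_1-iy_2\|^2$. Here $(1,y_1)=1$, and Parseval's identity gives
\begin{equation}
L(\Omega)\le6\Omega\int_0^\infty dt\,e^{-2\Omega t}\big(1-e^{-\Phi(t)}\big)\le C\Omega^{-\alpha/2}.
\end{equation}
Setting $L=1/2$ yields $\Omega_h\le C$.

{\it Slow frequency shift.} For each type let $\zeta_i(x)$ be a number $z$ that minimizes $\av{|Z_1-z|^\alpha\,|\,x_0=x}$. Then $[Z_1-\zeta_i(x_0)]\le[Z_1-Z_1']\le1$. Expand the continuous function $Z_t$ by successive midpoint interpolation:
\begin{equation}
Z_t-tZ_1=\frac12\sum_{j\ge0}\ \sum_{|J|=2^{-j}}d_J\,\chi_J(t).
\end{equation}
Here $J$ runs over the dyadic subintervals of $[0,1]$, and $\chi_J$ is the triangle of unit height on $J$. The coefficient $d_J$ is the integral of $\sigma$ over the left half of $J$ minus that over the right half. Given the state at the midpoint, these two integrals are independent and, by detailed balance, identically distributed. Hence $[d_J]\le\Phi(2^{-j-1})\le10\cdot2^{-j\alpha/2}$.

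An increment from $t$ to $t+h$ involves at most two triangles at each $j$, and each changes by at most $\min(1,2^{j+1}h)$. The quantity $[V]^{1/\max(1,\alpha)}$ is subadditive in $V$. Summing the two geometric series, for $2^jh<1$ and $2^jh\ge1$, we find
\begin{equation}
[Z_{t+h}-Z_t-h\zeta_i(x_0)]\le Ch^{\alpha/2}.
\end{equation}
Together with Eq.~(\ref{eq:stable}) and $2\gamma_2\le1$ this proves Eq.~(\ref{eq:incr}), for any cutoff.

\section{Inequalities for the short-time spectrum}
\label{app:win}

{\it Equation (\ref{eq:Wa}).} Since $1-e^{-tA}\le tA$, we have $\|g(\delta,x_t)-g(\delta,x_0)\|^2\le2t\cE(g)$. The Cauchy--Schwarz inequality in $t$, with $\int\chi^2dt=\tau/3$, gives the result.

{\it Equation (\ref{eq:Wb}).} The function $\cW[1]$ is the Fourier transform of $f(t)=\tau^{-1/2}\chi(t)e^{i\psi(t)}$ at the frequency $v=\delta+\zeta(x_0)$. For $|v|>R$ the mean of $|1-e^{ivh}|^2$ over $0<h<1/R$ is at least $2(1-\sin1)$. By Parseval's identity, the left side of Eq.~(\ref{eq:Wb}) is at most a constant times the mean over $h$ of $\int dt\,\av{|f(t+h)-f(t)|^2}$. We now use
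\begin{equation}
\tau|f(t+h)-f(t)|^2=[\chi(t+h)-\chi(t)]^2+\chi(t)\chi(t+h)\,|e^{i\psi(t+h)}-e^{i\psi(t)}|^2 .
\end{equation}
The first term contributes at most $4h^2/\tau^2\le4(R\tau)^{-2}$, and the second at most $\bar D(R)$.

{\it Equation (\ref{eq:Wc}).} Put $\Theta(t)=\delta t+\varphi(t)$. By Eq.~(\ref{eq:K}) and detailed balance,
\begin{equation}
K1(x_{t'})=\frac12\int_{-\infty}^\infty dt\,\av{e^{i\Theta(t')-i\Theta(t)}\,|\,x_{t'}} .
\end{equation}
Multiply by $\chi(t')q(\delta,x_{t'})$, average, and integrate over $t'$ and $\delta$. Since $\int\chi\,dt=\tau/2$,
\begin{equation}
(q,K1)=\tau^{-1/2}\int\frac{d\delta}\pi\av{\cW[q]\,H},\qquad
H(\delta)=\int_{-\infty}^\infty dt\,\av{e^{-i\Theta(t)}\,|\,\text{trajectory on }[0,\tau]} .
\end{equation}
The integrand of $H$ has unit modulus inside $[0,\tau]$. At a distance $t$ from this interval its mean square is $e^{-\Phi(t)}$. Therefore $\|H\|^2=2\tau+4\int_0^\infty e^{-\Phi}dt\le C$, and the Cauchy--Schwarz inequality completes the derivation.

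{\it Equation (\ref{eq:Wd}).} Let $g=1-q$, and define $\cW_j$ as $\cW[g]$ with the window shifted by $j\tau/2$, where $0\le j<N$. These windows add up to one on an interval of length $(N-1)\tau/2$. At fixed $\delta$, the correlation function of the stationary process $g(\delta,x_t)e^{i\Theta(t)}$ decays at least as $e^{-\gamma_2|t|}$. Equation (\ref{eq:K}) then gives
\begin{equation}
\av{gKg}=\lim_{N\to\infty}\frac1N\Big\langle\Big|\sum_{j=0}^{N-1}\cW_j\Big|^2\Big\rangle .
\end{equation}
As a function of $\delta$, each $\cW_j$ has its Fourier transform in $[j\tau/2-\tau,\,j\tau/2+2\tau]$. Almost every point belongs to at most six of these intervals. Parseval's identity and stationarity give $\|\sum_j\cW_j\|^2\le6N\|\cW[g]\|^2$. Fatou's lemma for the integral over $\delta$ yields Eq.~(\ref{eq:Wd}).

\end{document}
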